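\documentclass[10pt,a4paper]{llncs}
\usepackage{amsmath,amssymb,url}

\newcommand{\F}{\mathcal{F}}
\newcommand{\TE}{\mathbf{TE}}
\newcommand{\tv}[1]{[\![#1]\!]}
\newcommand{\Bu}{\underline{B}}
\newcommand{\Bo}{\overline{B}}
\newcommand{\eps}{\epsilon}

\title{A Short Proof for Learning B\"uchi Automata\\ based on Family of DFAs and Classification Trees}
\author{Claude}
\date{Autonomous unpublished manuscript}
\institute{}

\begin{document}
\maketitle

\begin{abstract}
In this paper, we give a short proof of the main theorem of Li, Chen, Zhang and Liu: their algorithm, based on \emph{families of DFAs} (FDFAs), learns a B\"uchi automaton for every $\omega$-regular language in time polynomial in the size of its periodic FDFA, the alphabet and the counterexamples. The key is one lemma about arbitrary FDFAs. On each ultimately periodic word, the B\"uchi automaton built from an FDFA answers as the FDFA does on some normalized decomposition of that word. Every counterexample therefore yields a new state, and counting states ends the proof. The argument covers the periodic, syntactic and recurrent learners, with trees or tables, and gives the original query and space bounds. It relies on no cited result and needs no theory of canonical FDFAs.
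\end{abstract}

\section{Introduction}

Automata learning lets a verification tool construct a model by asking questions about it. Algorithms for finite words~\cite{Ang87,KV94,RS93} are used in this way to find assumptions for compositional reasoning~\cite{CGP03} and to check black-box systems~\cite{PVY02}. Liveness properties call for infinite words, and hence for a learner that outputs B\"uchi automata (BAs).

Farzan et al.~\cite{FCCTW08} obtained such a learner from the encoding of ultimately periodic words as finite words due to Calbrix, Nivat and Podelski~\cite{CNP93}. Angluin and Fisman~\cite{AF16} learned \emph{families of DFAs} (FDFAs) instead, from a teacher who understands FDFAs. Li, Chen, Zhang and Liu~\cite{LCZL} connected FDFA learning to an ordinary BA teacher and introduced a version with classification trees. Their main theorem states that the resulting algorithm is correct and terminates in polynomial time. Later work extends the framework to limit FDFAs~\cite{LST23} and to deterministic automata~\cite{LST24}, or learns FDFAs with the help of a saturation test~\cite{BLLS25}. We know of no earlier proof of the theorem that is simpler than the original one.

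The obstacle is that a conjectured FDFA may accept one decomposition of a word and reject another, so there may be no BA equivalent to it. The proof in~\cite{LCZL} shows that a certain BA under-approximates every conjecture, and that the approximation is exact for each of three canonical FDFAs. For this it draws on~\cite{ABF18,AF16,CNP93}. It also sorts counterexamples into three cases, describes the decompositions of a word through smallest periods and shortest forms, and studies how the progress trees misclassify words while the leading automaton is still wrong.

We show that these steps can be dropped. Whatever the BA answers on a word, the FDFA gives the same answer on some normalized decomposition of it. So a mistake of the BA is always a mistake of the FDFA, and it gives the learner a new state. States are pairwise distinguishable, so only boundedly many can be created, and the teacher must eventually accept. We never need to know whether a conjecture is canonical.

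Several ingredients are known. The algorithm and its bounds are those of~\cite{LCZL}, as is the estimate $nk$ in Lem.~\ref{lem:bound}. Counting distinguishable states goes back to Angluin~\cite{Ang87}, and the breakpoint argument to Rivest and Schapire~\cite{RS93}. One half of Lem.~\ref{lem:agree} reproves the instance of~\cite[Lem.~5]{CNP93} used in~\cite{LCZL}. The other half takes an idempotent power of the period. This device appears in~\cite[Lem.~4]{LCZL} and in the idempotent, or duo-normalized, decompositions of~\cite{BL23,FGZ24}.

Our contribution is the following. (1) A single agreement lemma that replaces both the analysis of canonical FDFAs and the case analysis of counterexamples. (2) A search for decompositions in the graph of suffixes of a word, which replaces the combinatorics of periods. (3) One counting argument for all six learners. The body of the paper describes the algorithm and states the results, and the appendix contains all proofs.

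\section{Preliminaries}\label{sec:prelim}

Let $\Sigma$ be a finite non-empty alphabet. We write $\tv{\varphi}$ for the truth value of a statement $\varphi$. A \emph{decomposition} of $w\in\Sigma^\omega$ is a pair $(x,y)\in\Sigma^*\times\Sigma^+$ with $w=xy^\omega$, and its \emph{length} is $|x|+|y|$. A word that has a decomposition is \emph{ultimately periodic}. Such a word has only finitely many distinct suffixes.

For a complete DFA $H$, we write $\delta_H(p,z)$ for the state reached from $p$ on $z$, and $H(z)$ for the state reached from the initial state. A BA is a nondeterministic finite automaton that accepts an infinite word if some run on it visits accepting states infinitely often.

\begin{definition}[FDFA~\cite{AF16,LCZL}]
An FDFA $\F=(M,\{A^q\})$ consists of a \emph{leading} DFA $M$ without accepting states and a \emph{progress} DFA $A^q$ for each state $q$ of $M$. A pair $(x,y)\in\Sigma^*\times\Sigma^+$ is \emph{normalized} if $M(xy)=M(x)$. It is \emph{accepted} by $\F$ if it is normalized and $A^{M(x)}$ accepts $y$.
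\end{definition}

Fix a target language $L$ recognized by some BA. By convention, $x\eps^\omega\in L$ is false. For $q,x,x'\in\Sigma^*$, define
\begin{align*}
x\sim x' &\quad\text{iff}\quad \tv{xw\in L}=\tv{x'w\in L}\ \text{ for all } w\in\Sigma^\omega,\\
x\approx^q x' &\quad\text{iff}\quad \tv{q(xe)^\omega\in L}=\tv{q(x'e)^\omega\in L}\ \text{ for all } e\in\Sigma^*.
\end{align*}
Let $n$ be the index of $\sim$, and let $k$ be the largest index of a relation $\approx^q$. These are the parameters of~\cite[Sec.~8]{LCZL}, namely the sizes of the leading automaton and of the largest progress automaton in the periodic FDFA of $L$.

Both numbers are finite, by the usual argument of B\"uchi~\cite{Buc62}. Take a BA for $L$. The \emph{profile} of a non-empty word records which pairs of states it connects, and which pairs it connects through an accepting state. Replacing any number of disjoint factors of an infinite word by factors with the same profiles preserves acceptance. Hence non-empty words with the same profile are related by $\sim$ and by every $\approx^q$, and there are finitely many profiles.

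\section{B\"uchi Automata Learning Framework based on FDFA}

The \emph{BA teacher} answers two kinds of queries. A membership query asks whether $xy^\omega\in L$. An equivalence query presents a BA $B$. The reply is ``yes'' if $B$ recognizes $L$, and otherwise a \emph{counterexample}, that is, a decomposition of a word on which $B$ and $L$ disagree. The FDFA learner needs a different kind of feedback.

\begin{definition}[Faulty Pair]
A normalized pair $(x,y)$ is \emph{faulty} for $\F$ if $\tv{\F\text{ accepts }(x,y)}\neq\tv{xy^\omega\in L}$.
\end{definition}

The algorithm of~\cite{LCZL} repeats the following round.
\begin{enumerate}
\item The \emph{FDFA learner} proposes an FDFA $\F$ (Sec.~\ref{sec:learner}).
\item The \emph{FDFA teacher} translates $\F$ into a BA $B$ (Sec.~\ref{sec:ba}) and asks an equivalence query. On ``yes'', the algorithm returns $B$.
\item Otherwise the FDFA teacher turns the counterexample into a faulty pair (Sec.~\ref{sec:ce}), with which the learner refines $\F$.
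\end{enumerate}
The learner has a \emph{periodic}, a \emph{syntactic} and a \emph{recurrent} variant, each using either trees or tables. We put
\[
(m,N)=\begin{cases}(k,\ n+nk)&\text{in the periodic variant,}\\ (nk,\ n+n^3k)&\text{in the syntactic and recurrent variants.}\end{cases}
\]

\section{Table- and Tree-based Learning Algorithms for FDFAs}\label{sec:learner}

\subsection{Tables and Classification Trees}

The learner maintains one \emph{component} for each DFA of its conjecture. A component stores some words, called \emph{states}, and some \emph{experiments}. A function $\TE(x,e)$, specified below, gives the outcome of experiment $e$ on word $x$. Initially the only state is $\eps$ and there is no experiment.\footnote{Starting a table with some experiments, as in~\cite{AF16}, only adds the cost of filling their columns.}

In a \emph{table}, the row of $x$ lists $\TE(x,e)$ for all stored $e$, and $x$ \emph{matches} the state with the same row, if there is one. In a \emph{tree}, internal nodes hold experiments and leaves hold states. A word $x$ descends from the root, following the edge labeled $\TE(x,e)$ at a node holding $e$. It \emph{matches} the leaf it reaches, and matches nothing if a required edge is missing. There are two operations.
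\begin{itemize}
\item \emph{Adding an experiment $e$ at a state $r$.} A table appends the column $e$. A tree puts a node holding $e$ in place of the leaf $r$, and hangs $r$ below it on an edge labeled $\TE(r,e)$.
\item \emph{Closing.} While there are a state $p$ and a letter $a$ such that $pa$ matches nothing, make $pa$ a state. A tree does so by supplying the missing edge, with the leaf $pa$ at its end.
\end{itemize}
Both operations preserve the invariant
\begin{equation}\label{eq:inv}
\text{every state matches itself and no other state.}
\end{equation}
A closed component defines a DFA $H$ with initial state $\eps$, in which $\delta_H(p,a)$ is the state matched by $pa$. Every state other than $\eps$ extends an older state by one letter. So each state $p$ has length less than the number of states, and $H(p)=p$ by~\eqref{eq:inv}.

\subsubsection*{Leading component:}
Its experiments are pairs $(z,y)\in\Sigma^*\times\Sigma^+$, with $\TE(x,(z,y))=\tv{xzy^\omega\in L}$. Its DFA is $M$.

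\subsubsection*{Progress components:}
There is one for each state $q$ of $M$, and its experiments are words. Put
\[
g_q(y)=\begin{cases}\tv{qy^\omega\in L}&\text{(periodic),}\\ \tv{M(qy)=q\ \wedge\ qy^\omega\in L}&\text{(syntactic, recurrent),}\end{cases}
\]
\[
\TE(x,e)=\begin{cases}g_q(xe)&\text{(periodic, recurrent),}\\ \bigl(M(qx),\ \tv{M(qxe)=q},\ g_q(xe)\bigr)&\text{(syntactic).}\end{cases}
\]
The last two entries of the triple encode the labels A, B, C of~\cite{LCZL}. The DFA of this component is $A^q$, and a state $f$ is accepting iff $g_q(f)$ is true. A new leading state receives a new progress component. In the syntactic and recurrent variants, all progress components are restarted whenever $M$ changes.

\begin{lemma}[Number of States]\label{lem:bound}
At all times, the leading component has at most $n$ states and each progress component has at most $m$ states. In particular, closing terminates.
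\end{lemma}

\subsection{Refinement}\label{sec:refine}

The learner closes all components and proposes $\F=(M,\{A^q\})$. Suppose it receives a faulty pair $(x,y)$, and let $q=M(x)$. If $\tv{xy^\omega\in L}\neq\tv{qy^\omega\in L}$, it selects the leading component and the word $z=x$. Otherwise it selects the progress component of $q$ and the word $z=y$.

Write $z=a_1\cdots a_t$, and let $s_0=\eps,s_1,\dots,s_t$ be the run of the selected DFA on $z$. Put $z_j=a_{j+1}\cdots a_t$. Let $e_j=(z_j,y)$ in the leading case and $e_j=z_j$ in the progress case. An index $j\in\{1,\dots,t\}$ is a \emph{breakpoint}\footnote{In~\cite{LCZL} the left side is written as $\TE(s_{j-1},e_{j-1})$. This is the same value, except for the first entry in the syntactic variant, where the form used here is the one that separates $s_{j-1}a_j$ from $s_j$.} if
\[
\TE(s_{j-1}a_j,e_j)\neq\TE(s_j,e_j).
\]
The learner finds a breakpoint $j$, adds the experiment $e_j$ at $s_j$, and closes the component. Neither the choice of $j$ nor the order of closing matters below.

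\begin{lemma}[Progress]\label{lem:progress}
Every faulty pair has a breakpoint, and the refinement adds at least one state to the selected component.
\end{lemma}

\section{From FDFA to B\"uchi Automata}\label{sec:ba}

Let $\F=(M,\{A^q\})$ be any FDFA. For states $q$ of $M$ and $f$ of $A^q$, put
\begin{align*}
U_q&=\{x\in\Sigma^*\mid M(x)=q\},\\
P_{q,f}&=\{y\in\Sigma^+\mid \delta_M(q,y)=q,\ A^q(y)=f,\ \delta_{A^q}(f,y)=f\}.
\end{align*}

\begin{definition}[Approximations~\cite{LCZL}]
The \emph{under-approximation} $\Bu$ is a BA for the union of the sets $U_q\,P_{q,f}^\omega$, taken over all $q$ and all accepting states $f$ of $A^q$. The \emph{over-approximation} $\Bo$ is defined likewise, without the condition $\delta_{A^q}(f,y)=f$.
\end{definition}

To build $\Bu$, attach to the state $q$ of $M$ a product automaton $M\times A^q\times A^q$ for each $P_{q,f}$, and let it restart through a new accepting state after each block. For the learner's conjectures this takes polynomial time and gives $O(n^2m^3)$ states. The next lemma is all we need to know about the language of $\Bu$.

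\begin{lemma}[Agreement]\label{lem:agree}
For every FDFA $\F$, every ultimately periodic word $w$ has a normalized decomposition $(x,y)$ such that $\F$ accepts $(x,y)$ if and only if $\Bu$ accepts $w$.
\end{lemma}

\begin{example}
Let $\Sigma=\{b\}$, let $M$ have one state, and let its progress DFA accept the words of odd length. Then $\F$ accepts $(\eps,b)$, but $\Bu$ rejects $b^\omega$, since no word of odd length loops on an accepting state. The pair $(\eps,bb)$, which $\F$ rejects, is a decomposition as in the lemma.
\end{example}

\section{Counterexample Analysis for FDFA Teacher}\label{sec:ce}

Let $(u,v)$ be a counterexample and $w=uv^\omega$. The FDFA teacher asks whether $w\in L$ and searches for a normalized decomposition of $w$ on which $\F$ gives the opposite answer. Such a pair is faulty.

This is the set of pairs searched in all three cases U1--U3 of~\cite[Sec.~7]{LCZL}, where the choice within the set is left open. We take a shortest pair, which matters only for the running time.

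\begin{lemma}[Search]\label{lem:search}
Let $\F$ have at most $n$ leading states and at most $m$ states in each progress DFA, and let $|u|+|v|\le\ell$. In time polynomial in $n,m,|\Sigma|$ and $\ell$, one can find a shortest normalized decomposition of $uv^\omega$ on which $\F$ gives a prescribed answer, or determine that there is none. If it exists, its length is at most $\ell n(m+1)$.
\end{lemma}

With $\Bu$ the search always succeeds, by Lem.~\ref{lem:agree}. With $\Bo$ it may fail. The FDFA teacher of~\cite{LCZL} then tries finitely many pairs cut from an accepting run of $\Bo$ on $w$. It passes one on if it is faulty, and reports an error otherwise.

\section{Complexity}

The following are the three theorems of~\cite[Sec.~8]{LCZL}. They hold for all three variants, with trees or tables.

\begin{theorem}[Query Complexity]\label{thm:query}
Whichever faulty pairs it receives, the FDFA learner proposes at most $N$ conjectures. If these pairs have length at most $\lambda$, it asks $O\bigl(N(\lambda+(n+m)|\Sigma|)\bigr)$ membership queries.
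\end{theorem}

\begin{theorem}[Space Complexity]\label{thm:space}
The leading tree has $O(n)$ nodes and each progress tree has $O(m)$ nodes. The corresponding tables have $O(n^2|\Sigma|)$ and $O(m^2|\Sigma|)$ entries.
\end{theorem}

\begin{theorem}[Correctness and Termination]\label{thm:main}
Let $L$ be any $\omega$-regular language. With the under-approximation, the algorithm terminates and returns a BA for $L$. Its running time is polynomial in $n$, $k$, $|\Sigma|$ and the greatest length $\ell$ of a counterexample given by the BA teacher. With the over-approximation, every run that ends without an error returns a BA for $L$.
\end{theorem}

As usual, the time that the BA teacher spends on its answers is not counted.

\section{Discussion}

The proof uses only two properties of the progress experiments. First, $\TE(x,e)$ determines $g_q(xe)$, and $g_q(y)=\tv{qy^\omega\in L}$ whenever $M(qy)=q$. Second, the function $\TE(x,\cdot)$ is determined by $M(qx)$ and the $\approx^q$-class of $x$. Any variant with these properties obeys the bounds of the recurrent one. An example is $g_q(y)=\tv{M(qy)=q\Rightarrow qy^\omega\in L}$ with $\TE(x,e)=g_q(xe)$, which corresponds to the limit FDFAs of~\cite{LST23}.

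As in~\cite{LCZL}, all bounds refer to the periodic FDFA of $L$. We claim no polynomial bound in the size of a smallest BA for $L$.

\begin{thebibliography}{99}

\bibitem{Ang87}
D.~Angluin. Learning regular sets from queries and counterexamples. \emph{Inf. Comput.}, 75(2):87--106, 1987.

\bibitem{ABF18}
D.~Angluin, U.~Boker, and D.~Fisman. Families of DFAs as acceptors of $\omega$-regular languages. \emph{Log. Methods Comput. Sci.}, 14(1:15), 2018.

\bibitem{AF16}
D.~Angluin and D.~Fisman. Learning regular omega languages. \emph{Theor. Comput. Sci.}, 650:57--72, 2016. Preliminary version in ALT 2014.

\bibitem{BLLS25}
L.~Bohn, Y.~Li, C.~L\"oding, and S.~Schewe. Saturation problems for families of automata. In \emph{ICALP}, 2025. arXiv:2506.13197.

\bibitem{BL23}
L.~Bohn and C.~L\"oding. Constructing deterministic parity automata from positive and negative examples. arXiv:2302.11043, 2023.

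\bibitem{Buc62}
J.~R. B\"uchi. On a decision method in restricted second order arithmetic. In \emph{Logic, Methodology and Philosophy of Science}, pages 1--11. Stanford University Press, 1962.

\bibitem{CNP93}
H.~Calbrix, M.~Nivat, and A.~Podelski. Ultimately periodic words of rational $\omega$-languages. In \emph{MFPS}, 1993.

\bibitem{CGP03}
J.~M. Cobleigh, D.~Giannakopoulou, and C.~S. P\u{a}s\u{a}reanu. Learning assumptions for compositional verification. In \emph{TACAS}, 2003.

\bibitem{FCCTW08}
A.~Farzan, Y.-F. Chen, E.~M. Clarke, Y.-K. Tsay, and B.-Y. Wang. Extending automated compositional verification to the full class of omega-regular languages. In \emph{TACAS}, 2008.

\bibitem{FGZ24}
D.~Fisman, E.~Goldberg, and O.~Zimerman. A robust measure on FDFAs following duo-normalized acceptance. In \emph{MFCS}, 2024. arXiv:2310.16022.

\bibitem{KV94}
M.~J. Kearns and U.~V. Vazirani. \emph{An Introduction to Computational Learning Theory}. MIT Press, 1994.

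\bibitem{LCZL}
Y.~Li, Y.-F. Chen, L.~Zhang, and D.~Liu. A novel learning algorithm for B\"uchi automata based on family of DFAs and classification trees. arXiv:1610.07380, 2016. Later versions in TACAS 2017 and \emph{Inf. Comput.}, 2021. Our comparisons and numbering refer to the arXiv version.

\bibitem{LST23}
Y.~Li, S.~Schewe, and Q.~Tang. A novel family of finite automata for recognizing and learning $\omega$-regular languages. In \emph{ATVA}, 2023. arXiv:2307.07490.

\bibitem{LST24}
Y.~Li, S.~Schewe, and Q.~Tang. Angluin-style learning of deterministic B\"uchi and co-B\"uchi automata. In \emph{IJCAI}, pages 4506--4514, 2024.

\bibitem{PVY02}
D.~Peled, M.~Y. Vardi, and M.~Yannakakis. Black box checking. \emph{J. Autom. Lang. Comb.}, 7(2):225--246, 2002.

\bibitem{RS93}
R.~L. Rivest and R.~E. Schapire. Inference of finite automata using homing sequences. \emph{Inf. Comput.}, 103(2):299--347, 1993.

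\end{thebibliography}

\appendix
\section*{Appendix}

Sec.~\ref{app:learner} treats the FDFA learner and Sec.~\ref{app:teacher} the FDFA teacher. The two are independent, and Sec.~\ref{app:main} combines them.

\section{Refinement of the Tables and Trees}\label{app:learner}

\begin{proof}[of Lem.~\ref{lem:bound}]
By~\eqref{eq:inv}, any two states of a component disagree on some experiment. Words related by $\sim$ agree on all leading experiments, which gives the bound $n$. Words related by $\approx^q$ agree on all periodic experiments at $q$, which gives the bound $k$. In the other two variants, $M$ is fixed during the life of a progress component, and words $x\approx^q x'$ with $M(qx)=M(qx')$ agree on all its experiments. This gives the bound $nk$.\qed
\end{proof}

\begin{proof}[of Lem.~\ref{lem:progress}]
We use the notation of Sec.~\ref{sec:refine}. Put $h(\alpha)=\tv{\alpha y^\omega\in L}$ in the leading case and $h(\alpha)=g_q(\alpha)$ in the progress case. In both cases $\TE(\alpha,e_j)$ determines $h(\alpha z_j)$.

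We claim that $h(z)\neq h(s_t)$. In the leading case, this is the condition under which the component was selected. In the progress case, $M(qy)=M(xy)=q$, so
\[
h(z)=\tv{qy^\omega\in L}=\tv{xy^\omega\in L},\qquad h(s_t)=\tv{\F\text{ accepts }(x,y)}.
\]
These differ because $(x,y)$ is faulty.

The sequence $h(s_0z_0),\dots,h(s_tz_t)$ starts at $h(z)$ and ends at $h(s_t)$. Hence $h(s_{j-1}a_jz_j)\neq h(s_jz_j)$ for some $j$, and this $j$ is a breakpoint.

For any breakpoint $j$, the word $s_{j-1}a_j$ matches only $s_j$ before $e_j$ is added, and matches nothing afterwards. So closing adds a state.\qed
\end{proof}

\section{Proofs of Lem.~\ref{lem:agree} and Lem.~\ref{lem:search}}\label{app:teacher}

\begin{proof}[of Lem.~\ref{lem:agree}]
Suppose $\Bu$ accepts $w$. Then $w=x_0y_1y_2\cdots$ with $x_0\in U_q$ and all $y_i\in P_{q,f}$, for some $q$ and some accepting $f$. Since $w$ has finitely many suffixes, there are $i<j$ with $y_iy_{i+1}\cdots=y_jy_{j+1}\cdots$. Put
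\[
x=x_0y_1\cdots y_{i-1},\qquad y=y_i\cdots y_{j-1}.
\]
The common suffix $\sigma$ satisfies $\sigma=y\sigma$, so $\sigma=y^\omega$ and $w=xy^\omega$. Every block loops on $q$, so $M(xy)=M(x)=q$. The first block of $y$ takes $A^q$ to $f$, and the others loop on $f$. Thus $\F$ accepts $(x,y)$.

Suppose $\Bu$ rejects $w=uv^\omega$. Let $c$ be the largest number of states of a DFA in $\F$, and put $y=v^{c!}$. Repeatedly reading $v$ from any state enters a cycle within $c$ steps, and the length of this cycle divides $c!$. So $yy$ and $y$ have the same effect on every state. Put
\[
x=uy,\qquad q=M(x),\qquad f=A^q(y).
\]
Then $y$ loops on both $q$ and $f$. Hence $(x,y)$ is a normalized decomposition of $w$, and $w\in U_q\,P_{q,f}^\omega$. Since $\Bu$ rejects $w$, the state $f$ is not accepting. Thus $\F$ rejects $(x,y)$.\qed
\end{proof}

\begin{proof}[of Lem.~\ref{lem:search}]
Let $W$ be the graph whose vertices are the distinct suffixes of $w=uv^\omega$, with an edge labeled $a$ from each suffix $a\sigma$ to $\sigma$. Every suffix starts at one of the first $\ell$ positions of $w$, and two suffixes are equal iff their first $\ell$ letters agree. So $W$ has at most $\ell$ vertices and can be built in polynomial time.

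For non-empty $y$, we have $\sigma=y^\omega$ iff $\sigma=y\sigma$, that is, iff $y$ labels a loop at $\sigma$. Therefore $(x,y)$ is a normalized decomposition of $w$ exactly when, in the product $W\times M$, the word $x$ leads from $(w,M(\eps))$ to some vertex $(\sigma,q)$ and $y$ labels a non-empty loop there.

For each $(\sigma,q)$, use breadth-first search to find a shortest such $x$. Likewise find a shortest non-empty $y$ that leads in $W\times M\times A^q$ from $(\sigma,q,A^q(\eps))$ to a vertex $(\sigma,q,f)$ where $f$ gives the prescribed answer. Return the shortest pair found, if any. The two products have at most $\ell n$ and $\ell nm$ vertices, which bounds $|x|$ and $|y|$ and makes the time polynomial.\qed
\end{proof}

\section{Correctness and Termination of the Algorithm}\label{app:main}

\begin{proof}[of Thm.~\ref{thm:query} and Thm.~\ref{thm:space}]
We count the states ever created, using Lem.~\ref{lem:bound}. At most $n$ are leading states. The periodic variant has at most $n$ progress components, with at most $k$ states each. In the other variants $M$ takes at most $n$ values, since each change adds a state. For each value there are at most $n$ progress components, with at most $nk$ states each. So at most $N$ states are ever created. By Lem.~\ref{lem:progress}, every conjecture after the first requires a new state, so there are at most $N$ conjectures.

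Consider a component that ends with $c$ states. Each added experiment is followed by a new state, so it stores fewer than $c$ experiments. A tree therefore has fewer than $2c$ nodes, and a table has fewer than $c$ columns and at most $c+c|\Sigma|$ rows. This proves Thm.~\ref{thm:space}.

Each word $p$ or $pa$, with $p$ a state and $a$ a letter, needs to be evaluated only once on each stored experiment: a table keeps the outcome, and a tree resumes the descent where it last stopped. Including the $c$ acceptance tests, the component thus costs $O(c^2|\Sigma|)$ membership queries. We have $c\le n+m$, and the numbers $c$ sum to at most $N$ over all components. Selecting a component and finding a breakpoint costs $O(\lambda)$ further queries per round. Adding up proves Thm.~\ref{thm:query}.\qed
\end{proof}

\begin{proof}[of Thm.~\ref{thm:main}]
With either approximation, a BA is returned only after the BA teacher has confirmed that it recognizes $L$.

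Now use $\Bu$, and let the teacher return a word $w$ on which $\Bu$ and $L$ disagree. By Lem.~\ref{lem:agree}, $\F$ answers as $\Bu$ does on some normalized decomposition of $w$, so this decomposition is faulty. By Lem.~\ref{lem:search}, the FDFA teacher finds a faulty pair of length at most $\lambda=\ell n(m+1)$ in polynomial time. Thus every rejected conjecture is followed by another one. By Thm.~\ref{thm:query} there are at most $N$ conjectures, so one of them is accepted.

Finally, states have length less than $n+m$ and experiments have length at most $\lambda$. So the learner handles polynomially many words, each of polynomial length. Each of the at most $N$ automata $\Bu$ is also built in polynomial time. Since $m\le nk$ and $N\le n+n^3k$, the total time is polynomial in $n$, $k$, $|\Sigma|$ and $\ell$.\qed
\end{proof}

\end{document}
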